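\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\H{{\mathcal H}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\eps{\varepsilon}
\def\para#1{\smallskip\noindent{\it #1}}

\title{\Huge{When Scale Invariance\\ is Conformal}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scale invariant quantum field theories in two spacetime dimensions are expected to be conformally invariant. For nets of von Neumann algebras this was known under the Bisognano-Wichmann property for wedges and light cones, together with an additional modular covariance or strong additivity hypothesis. We show that no additional hypothesis is needed: a two-dimensional Poincar\'e and dilation covariant net is a subnet of a conformal net on the same Hilbert space if and only if it has the Bisognano-Wichmann property for wedges and light cones. The largest such conformal net is given by an explicit intersection formula, and it equals the original net if the latter is Haag dual. We use no stress-energy tensor, no pointlike fields and no assumption on scaling dimensions.

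A counter-example shows that the local algebras must in general be enlarged. In higher dimensions we obtain a representation of the two-dimensional conformal group for every timelike plane, and full conformal covariance under an intersection property of the local algebras.
\end{abstract}

\section{Introduction}

A theory without a length scale is covariant under dilations. Very often it turns out to be covariant under special conformal transformations as well, although these are not contained in the group one started with. We are going to explain, in terms of the algebras of observables alone, where the additional symmetry comes from in two spacetime dimensions, and to determine exactly when it is there.

\para{Scale and conformal symmetry.}
The classical argument, due to Zamolodchikov and Polchinski \cite{Z,P}, shows that the trace of the stress-energy tensor vanishes. It presupposes that such a tensor exists and that the scaling dimensions are discrete. In four dimensions, after the work in \cite{LPR,DKST}, local conformal Ward identities have recently been derived under hypotheses of the same kind \cite{OA}; the global action on the net of bounded observables is left open there. All these arguments concern a distinguished field. Many conformal nets have no stress-energy tensor, so one would like an argument that does not refer to one.

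\para{Terminology.}
We use light ray coordinates $u=x^0-x^1$, $v=x^0+x^1$. In two dimensions a double cone is a rectangle $I\times J$ with $I,J$ bounded open intervals. The four quadrants are the light cones $V_\pm=\RR_\pm\times\RR_\pm$ and the wedges $W=\RR_-\times\RR_+$, $W'=\RR_+\times\RR_-$. A region such as $I\times\RR_+$ is a \emph{half-band}. A net $\A$ assigns a von Neumann algebra to each double cone; the axioms are listed in Section \ref{sec:nets}.

\para{The Bisognano-Wichmann property for light cones.}
Bisognano and Wichmann \cite{BW} identified the modular group of a wedge algebra with the boosts. In a conformal net the modular group of a light cone algebra is, likewise, the dilation group \cite{BGL}. This link between light cones and dilations goes back to \cite{Bu}.

Our starting point is the use made of it by Longo, Morinelli and Rehren \cite{LMR}. They take the modular group of an auxiliary unbounded region, the forward light cone, and read off its commutation relations from Borchers' theorem \cite{Bo}. This produces a symmetry that was not assumed, the dilations, and since infinite spin representations do not have this symmetry they cannot be localized in bounded regions. We apply the same mechanism one level higher. The auxiliary region is the intersection of a light cone with a wedge, and the symmetry that appears is the special conformal one.

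\para{What is known for nets.}
On the line the problem was solved by Guido, Longo and Wiesbrock \cite{GLW}, building on \cite{W1,W2}: a local translation and dilation covariant net is M\"obius covariant if and only if it has the Bisognano-Wichmann property for half-lines.

In two dimensions the closest result is that of Morinelli and Tanimoto \cite{MT}. They assume the Bisognano-Wichmann property for wedges and for the light cone, and prove M\"obius covariance under one of two further hypotheses: an additional modular covariance condition, or a variant of strong additivity. They also give dilation covariant nets without a M\"obius covariant extension, so scale covariance by itself is not enough. To our knowledge it has remained open what happens when the further hypotheses are dropped.

\para{Scale invariance implies conformal invariance in two dimensions.}
We shall prove (Theorem \ref{main}) that a Poincar\'e and dilation covariant net $\A$ on $\RR^{1+1}$ is a subnet of a conformal net, on the same Hilbert space, if and only if the Bisognano-Wichmann property holds for $W$, $V_+$ and $V_-$. The largest such conformal net is
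\begin{equation}\label{hull}
\hat\A(O)\equiv\A(V_++(a,b))\cap\A(V_-+(a',b'))\cap\A(W+(a',b))\cap\A(W'+(a,b'))\ ,
\end{equation}
where $O=(a,a')\times(b,b')$. It has the same wedge and light cone algebras as $\A$.

If $\A$ is additive, the assumption on $V_-$ is superfluous. If $\A$ is Haag dual it is superfluous too, and $\A$ itself is conformal. In general the passage from $\A$ to $\hat\A$ cannot be avoided (Section \ref{sec:ce}).

\para{Strategy of proof.}
The algebra $\A(V_+)\cap\A(W+(1,0))$ is a half-sided modular subalgebra of both algebras that define it. Computing its modular group in the two ways gives a representation of the M\"obius group of the variable $u$, and there is a second one for $v$. This step follows the ideas of \cite{W2,GLW}, and half-bands are the basic tool of \cite{MT} as well.

The real difficulty is to show that the two representations commute. Here it is essential that we work with the \emph{intersection} above, and not with the algebra generated by the double cones in the half-band. The special conformal transformations of $u$ map $\A(V_+)$ into itself and, by wedge duality, also $\A(W')$ into itself. They therefore preserve the intersection that defines the M\"obius group of $v$, and Borchers' theorem gives the commutativity. A further application of Borchers' theorem shows that the resulting conformal net contains the original one.

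\para{Higher dimensions.}
Sections \ref{sec:mob} and \ref{sec:comm} hold in every spacetime dimension $d\geq2$, for the regions centred on a fixed timelike plane. For $d\geq3$ we deduce full conformal covariance if $\A=\hat\A$ (Theorem \ref{higher}). This last result is conditional, and we do not solve the general problem for $d\geq3$.

\section{Half-sided modular inclusions}\label{sec:hsm}

We fix a Hilbert space $\H$ and a unit vector $\Omega\in\H$. A von Neumann algebra $M$ on $\H$ is called \emph{standard} if $\Omega$ is cyclic and separating for it. Then $\Delta_M$ and $J_M$ denote the modular operator and conjugation, and
\[
\delta_M(s)\equiv\Delta_M^{-is/2\pi}\ .
\]
For a unitary $X$ we write $X\cdot M\equiv XMX^*$. If $X\Omega=\Omega$, then $\delta_{X\cdot M}(s)=X\delta_M(s)X^*$ and $J_{X\cdot M}=XJ_MX^*$. We also have $\delta_{M'}(s)=\delta_M(-s)$ and $J_{M'}=J_M$.

\begin{lemma}\label{tak}{\rm \cite{T}.}
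Let $M$ be standard and $N\subset M$ a von Neumann subalgebra with $\delta_M(s)\cdot N=N$ for all $s$. If $\Omega$ is cyclic for $N$, then $N=M$.
\end{lemma}

Let $\eps=\pm1$. A \emph{compression of $M$ of sign $\eps$} is a strongly continuous one-parameter unitary group $X(a)=e^{iaP}$ such that $X(a)\Omega=\Omega$, $\eps P\geq0$, and $X(a)\cdot M\subset M$ for $a\geq0$. In this case $a\mapsto X(-a)$ is a compression of $M'$ of sign $-\eps$.

\begin{theorem}\label{borchers}{\rm \cite{Bo}.}
If $X$ is a compression of sign $\eps$ of a standard algebra $M$, then
\[
\delta_M(s)X(a)\delta_M(-s)=X(e^{\eps s}a)\ ,\qquad J_MX(a)J_M=X(-a)\ .
\]
\end{theorem}

An inclusion $N\subset M$ of standard algebras is \emph{half-sided of sign $\eps$} if $\delta_M(\eps s)\cdot N\subset N$ for $s\geq0$.

\begin{theorem}\label{wies}{\rm \cite{W1,AZ}.}
If $N\subset M$ is half-sided of sign $\eps$, there is a compression $X$ of $M$ of sign $\eps$ with $N=X(1)\cdot M$.
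\end{theorem}

\noindent
In both theorems the case $\eps=-1$ follows from the case $\eps=1$ by conjugation with an anti-unitary fixing $\Omega$. By Theorem \ref{borchers}, the group $X$ in Theorem \ref{wies} satisfies
\begin{equation}\label{cocycle}
\delta_N(s)\delta_M(-s)=X(1-e^{\eps s})\ ,\qquad X(a)\cdot M=\delta_M(\eps\log a)\cdot N\quad(a>0)\ .
\end{equation}
In particular $X$ is unique; we call it the group \emph{associated} with $N\subset M$.

The next lemma is the form in which we use the mechanism of \cite{LMR}.

\begin{lemma}\label{key}
Let $N\subset M$ be half-sided, with associated group $X$.
\begin{itemize}\itemsep0mm
\item[$(a)$] If $Y$ is a compression of both $M$ and $N$, then $Y$ commutes with $X$.
\item[$(b)$] A unitary that fixes $\Omega$ and normalizes both $M$ and $N$ commutes with $X$.
\end{itemize}
\end{lemma}
\begin{proof}
In case $(a)$, $\delta_M(s)$ and $\delta_N(s)$ rescale $Y$ in the same way, by Theorem \ref{borchers}. In case $(b)$ both commute with the given unitary. In either case we get commutativity with $\delta_N(s)\delta_M(-s)$ for all $s$. By \eqref{cocycle} these operators are the $X(a)$ with $a<1$, and they generate the group.
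\end{proof}

\noindent
We shall also need the following convexity property.

\begin{lemma}\label{convex}
Let $Y_1,Y_2$ be commuting compressions of the same sign of a standard algebra $M$, and put $M(a,b)\equiv Y_1(a)Y_2(b)\cdot M$. Then
\[
M(1,0)\cap M(0,1)\subset M(\tfrac12,\tfrac12)\ .
\]
\end{lemma}
\begin{proof}
Let $\eps$ be the common sign and set $N(a)\equiv M(a,0)\cap M(0,a)$ for $a>0$. This algebra is standard because $M(a,a)\subset N(a)\subset M$, and it decreases with $a$. Theorem \ref{borchers} gives $\delta_M(\eps s)\cdot N(a)=N(e^sa)$. So $N(1)\subset M$ is half-sided, and by \eqref{cocycle} its associated group satisfies $X(a)\cdot M=N(a)$.

As $Y_1$ and $Y_2$ commute, each is a compression of $N(1)$. By Lemma \ref{key} they commute with $X$. Hence
\[
N(1)=X(\tfrac12)\cdot N(\tfrac12)=Y_1(\tfrac12)\cdot N(\tfrac12)\,\cap\,Y_2(\tfrac12)\cdot N(\tfrac12)=M(1,0)\cap M(\tfrac12,\tfrac12)\cap M(0,1)\ .\qedhere
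\]
\end{proof}

\section{Scale covariant nets and conformal nets}\label{sec:nets}

A \emph{scale covariant net} on the Minkowski spacetime $\RR^d$, $d\geq2$, is a map $O\mapsto\A(O)$ from double cones to von Neumann algebras on $\H$ with the following properties.
\begin{enumerate}\itemsep0mm
\item {\it Isotony}: $\A(O_1)\subset\A(O_2)$ if $O_1\subset O_2$.
\item {\it Locality}: $\A(O_1)$ and $\A(O_2)$ commute if $O_1$ and $O_2$ are spacelike separated.
\item {\it Covariance}: there is a strongly continuous unitary representation $U$, with positive energy, of the group generated by the proper orthochronous Poincar\'e group and the dilations, such that $U(g)\cdot\A(O)=\A(gO)$.
\item {\it Vacuum}: $\Omega$ is $U$-invariant and cyclic for every $\A(O)$.
\end{enumerate}
For any open region $R$, we let $\A(R)$ be the algebra generated by the $\A(O)$ with $O\subset R$. The net is \emph{additive} if $\A(O)=\bigvee_i\A(O_i)$ whenever $O=\bigcup_iO_i$.

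Let $\Pi$ be the $(x^0,x^1)$-plane, with coordinates $(u,v)$. In any dimension, $V_\pm$ are the light cones with apex $0$, and $W=\{u<0<v\}$, $W'=\{v<0<u\}$. A double cone with tips in $\Pi$ is denoted by its intersection $I\times J$ with $\Pi$. For these double cones we define $\hat\A(O)\supset\A(O)$ by \eqref{hull}.

Let $T_1,T_2$ be the translations of $u$ and of $v$ in the representation $U$; their generators are positive. Let $D_1(s)$, $D_2(s)$ represent the products of a dilation and a boost that act on $\Pi$ by $(u,v)\mapsto(e^su,v)$ and $(u,v)\mapsto(u,e^sv)$, respectively.

The \emph{Bisognano-Wichmann property} for $W$, $V_+$ or $V_-$ means that the corresponding algebra is standard and that, respectively,
\begin{equation}\label{BW}
\delta_{\A(W)}(s)=D_1(-s)D_2(s)\ ,\qquad\delta_{\A(V_\pm)}(s)=D_1(\pm s)D_2(\pm s)\ .
\end{equation}
The property for $W$, locality and Lemma \ref{tak} give \emph{wedge duality}, $\A(W')=\A(W)'$. Thus $\delta_{\A(W')}(s)=D_1(s)D_2(-s)$. We write $J_W\equiv J_{\A(W)}$.

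\smallskip
Let $G$ be the universal cover of ${\rm PSL}(2,\RR)$. It acts on the universal cover $\tilde\RR$ of $\RR\cup\{\infty\}$, and we regard $\RR$ as one sheet of $\tilde\RR$. We use the one-parameter subgroups
\[
t(a):u\mapsto u+a\ ,\qquad d(s):u\mapsto e^su\ ,\qquad k(\kappa):u\mapsto\frac u{1+\kappa u}\ ,
\]
and the rotations $\rho(\theta)$, oriented so that $\rho(\pi)\RR_-=\RR_+$. An \emph{interval} is a set $I=g\RR_+\subset\tilde\RR$ with $g\in G$. The stabilizer of $\RR_+$ is $\{d(s)\}$, and the two adjacent complementary intervals of $I$ are $I^\pm\equiv g\rho(\pm\pi)\RR_+$.

The Einstein cylinder is the quotient of $\tilde\RR\times\tilde\RR$ by $z\equiv(\rho(2\pi),\rho(-2\pi))$. It contains $\RR^{1+1}$. Products $I\times J$ of intervals are called \emph{diamonds}, and the spacelike complement of $I\times J$ is $I^+\times J^-$.

A \emph{conformal net} is an isotonous, local net $\B$ on the diamonds of the cylinder, covariant under a positive energy unitary representation of $(G\times G)/\langle z\rangle$ that fixes $\Omega$, with $\Omega$ cyclic for every $\B(I\times J)$. In such a net the modular group of a diamond is the conjugate of the dilation group that preserves it \cite{BGL}. By continuity of the representation, the algebra of a quadrant or a half-band is generated by the double cones in it.

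\section{A light cone and a wedge generate a M\"obius group}\label{sec:mob}

In this section and the next, $\A$ is a scale covariant net in any dimension $d\geq2$ with the Bisognano-Wichmann property for $W$ and $V_+$.

We treat the variables $u$ and $v$ together, by letting $(T,D,E,M_+,M_-)$ stand for either of
\[
\big(T_1,D_1,D_2,\A(V_+),\A(W)\big)\ ,\qquad\big(T_2,D_2,D_1,\A(V_+),\A(W')\big)\ .
\]
In both cases $E$ commutes with $T$ and $D$, the groups $D$ and $E$ normalize $M_\pm$, and
\[
\delta_{M_\pm}(s)=D(\pm s)E(s)\ .
\]
For $a<b$ we set
\begin{equation}\label{N}
N(a,b)\equiv T(a)\cdot M_+\,\cap\,T(b)\cdot M_-\ .
\end{equation}
This algebra increases with the interval $(a,b)$. It is standard, because it lies in $T(a)\cdot M_+$ and contains the algebra of the double cone $(a,b)\times(0,1)$ in the first case, and of $(0,1)\times(a,b)$ in the second. It is normalized by $E$, and $D(s)\cdot N(a,b)=N(e^sa,e^sb)$.

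\begin{proposition}\label{mob}
There is a one-parameter unitary group $K$, commuting with $E$, such that:
\begin{itemize}\itemsep0mm
\item[$(a)$] $N(0,1)\subset M_+$ is half-sided of sign $-1$, with associated group $K$;
\item[$(b)$] $N(-1,0)\subset M_-$ is half-sided of sign $+1$, with associated group $\kappa\mapsto K(-\kappa)$;
\item[$(c)$] $t(a)\mapsto T(a)$, $d(s)\mapsto D(s)$, $k(\kappa)\mapsto K(\kappa)$ extends to a strongly continuous unitary representation of $G$.
\end{itemize}
\end{proposition}
\begin{proof}
We have $\delta_{M_+}(-s)\cdot N(0,1)=N(0,e^{-s})$ and $\delta_{M_-}(s)\cdot N(-1,0)=N(-e^{-s},0)$. So the two inclusions are half-sided with the stated signs. Let $K$ and $\kappa\mapsto\tilde K(-\kappa)$ be the associated groups. Both commute with $E$ by Lemma \ref{key}$(b)$. Theorem \ref{borchers} then gives
\begin{equation}\label{scal}
D(s)K(\kappa)D(-s)=K(e^{-s}\kappa)\ ,\qquad D(s)\tilde K(\kappa)D(-s)=\tilde K(e^{-s}\kappa)\ .
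\end{equation}
By \eqref{cocycle},
\[
\delta_{N(0,1)}(s)=K(1-e^{-s})D(s)E(s)\ ,\qquad\delta_{N(-1,0)}(s)=\tilde K(e^s-1)D(-s)E(s)\ .
\]
Since $N(0,1)=T(1)\cdot N(-1,0)$, these two modular groups are conjugate by $T(1)$. With $r=e^s$ this says
\[
K(1-1/r)\,D(2\log r)=T(1)\,\tilde K(r-1)\,T(-1/r)\ ,\qquad r>0\ .
\]
Conjugate by $D(\log a)$, $a>0$, and put $\kappa=(r-1)/a$. We obtain
\begin{equation}\label{bruhat}
T(a)\tilde K(\kappa)=K(\kappa/r)\,D(2\log r)\,T(a/r)\ ,\qquad r=1+a\kappa>0\ .
\end{equation}
Letting $a\to0^+$ at fixed $\kappa$ gives $\tilde K=K$. This proves $(a)$ and $(b)$.

Both $T$ and $K$ are compressions of $M_+$, so $J_{M_+}$ inverts them, and it commutes with $D$. Conjugating \eqref{bruhat} by $J_{M_+}$, we see that it holds for $a<0$ too.

Each $g\in G$ close to the identity is uniquely of the form $k(\kappa)d(s)t(a)$ with small parameters; put $\Phi(g)\equiv K(\kappa)D(s)T(a)$. Near the identity of $G$ we have
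\[
t(a)k(\kappa)=k(\kappa/r)\,d(2\log r)\,t(a/r)\ ,\qquad r=1+a\kappa\ .
\]
Hence \eqref{scal}, \eqref{bruhat} and the relation between $D$ and $T$ show that $\Phi$ is a strongly continuous local homomorphism. As $G$ is simply connected, $(c)$ follows.
\end{proof}

\noindent
We write $N_i$, $K_i$, $U_i$ for the algebras \eqref{N}, the group $K$ and the representation of $G$ in the two cases $i=1,2$. For instance,
\[
N_1(0,1)=\A(V_+)\cap T_1(1)\cdot\A(W)\ ,\qquad N_2(0,1)=\A(V_+)\cap T_2(1)\cdot\A(W')\ .
\]

\section{The two M\"obius groups commute}\label{sec:comm}

\begin{proposition}\label{commute}
The representations $U_1$ and $U_2$ commute.
\end{proposition}
\begin{proof}
The groups $T_1,D_1$ commute with $T_2,D_2$. By Proposition \ref{mob}, $K_1$ commutes with $D_2$ and $K_2$ with $D_1$.

Now $T_2$ is a compression of $\A(V_+)$ and of $\A(W)$, and it commutes with $T_1$. So it is a compression of $N_1(0,1)$. By Lemma \ref{key}$(a)$, $T_2$ commutes with $K_1$. In the same way $T_1$ commutes with $K_2$.

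It remains to compare $K_1$ with $K_2$. By Proposition \ref{mob}$(a)$, $K_1$ is a compression of $\A(V_+)$. By Proposition \ref{mob}$(b)$, $\kappa\mapsto K_1(-\kappa)$ is a compression of $\A(W)$, so $K_1$ is a compression of $\A(W)'=\A(W')$. Since $K_1$ commutes with $T_2$, it is also a compression of $T_2(1)\cdot\A(W')$. Therefore $K_1$ is a compression of
\[
\A(V_+)\cap T_2(1)\cdot\A(W')=N_2(0,1)\ .
\]
Lemma \ref{key}$(a)$, applied to $N_2(0,1)\subset\A(V_+)$, shows that $K_1$ commutes with $K_2$.
\end{proof}

We thus have a representation $\hat U(g_1,g_2)\equiv U_1(g_1)U_2(g_2)$ of $G\times G$ that fixes $\Omega$. For intervals $I=g_1\RR_+$ and $J=g_2\RR_+$ we define
\begin{equation}\label{B}
\B(I\times J)\equiv\hat U(g_1,g_2)\cdot\A(V_+)\ .
\end{equation}
This does not depend on the choice of $g_1,g_2$, because $D_1$ and $D_2$ normalize $\A(V_+)$.

\begin{theorem}\label{conf}
$\B$ is a conformal net. Moreover:
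\begin{itemize}\itemsep0mm
\item[$(a)$] $\B(\RR_+\times\RR_+)=\A(V_+)$, $\ \B(\RR_-\times\RR_+)=\A(W)$, $\ \B(\RR_+\times\RR_-)=\A(W')$;
\item[$(b)$] $\B(\RR_-\times\RR_-)=J_W\A(V_+)J_W$;
\item[$(c)$] for bounded $I=(a,a')$ and $J=(b,b')$, $\B(I\times J)$ is the intersection of the four algebras $\B(\tilde I\times\tilde J)$ with $\tilde I\in\{(a,\infty),(-\infty,a')\}$ and $\tilde J\in\{(b,\infty),(-\infty,b')\}$.
\end{itemize}
\end{theorem}
\begin{proof}
Covariance, positivity of the energy and cyclicity of $\Omega$ hold by construction.

\emph{Isotony.} Every interval contained in $\RR_+$ has the form $t(a)k(\kappa)\RR_+$ with $a,\kappa\geq0$. As $T_1,T_2,K_1,K_2$ are compressions of $\A(V_+)$, we have $\B(I\times J)\subset\B(\RR_+\times\RR_+)$ whenever $I,J\subset\RR_+$. The general case follows by covariance.

\emph{Proof of $(a)$.} By Proposition \ref{mob},
\[
K(1)\cdot M_+=N(0,1)=T(1)\cdot N(-1,0)=T(1)K(-1)\cdot M_-\ ,
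\]
so $M_-=K(1)T(-1)K(1)\cdot M_+$. The three factors of $k(1)t(-1)k(1)$ map $\RR_+$ successively onto $(0,1)$, $(-1,0)$ and $\RR_-$, within the same sheet. This gives $(a)$.

\emph{Locality.} By $(a)$ and wedge duality, $\B(\RR_-\times\RR_+)'=\B(\RR_+\times\RR_-)$. By covariance, $\B(I\times J)'=\B(I^+\times J^-)$ for all $I,J$.

\emph{Reflection.} The reflection $u\mapsto-u$ lifts to $\tilde\RR$, fixing $0$. It induces an automorphism $g\mapsto g^r$ of $G$ that fixes $d(s)$ and inverts $t(a)$, $k(\kappa)$ and $\rho(\theta)$.

The groups $T_1(-a)$, $T_2(a)$, $K_1(-\kappa)$ and $K_2(\kappa)$ are compressions of $\A(W)$; for the last one use Proposition \ref{mob}$(b)$ and wedge duality. So $J_W$ inverts all four. It also commutes with $D_1,D_2$. Hence
\begin{equation}\label{J}
J_W\hat U(g_1,g_2)J_W=\hat U(g_1^r,g_2^r)\ .
\end{equation}
Together with $J_W\A(W)J_W=\A(W')$ this yields $J_W\B(I\times J)J_W=\B((-I)\times(-J))$, and in particular $(b)$.

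\emph{Passage to the cylinder.} We argue as in the conformal spin and statistics theorem \cite{GL}. The unitary $R\equiv\hat U(\rho(\pi),\rho(-\pi))$ fixes $\Omega$ and maps $\A(W)$ onto its commutant, so it commutes with $J_W$. On the other hand $J_WRJ_W=R^*$ by \eqref{J}. Thus $\hat U(z)=R^2=1$, and $\B$ is a net on the cylinder.

\emph{Proof of $(c)$.} We have
\[
\B((0,1)\times\RR_+)=N_1(0,1)=\B((0,\infty)\times\RR_+)\cap\B((-\infty,1)\times\RR_+)\ .
\]
Acting with $T_1$, $D_1$ and $U_2$, we may replace $(0,1)$ by any bounded interval and $\RR_+$ by any interval. The same holds with the two variables exchanged. Applying both identities in turn gives $(c)$.
\end{proof}

\section{Scale covariant nets are subnets of conformal nets}

We now compare $\B$ with the given double cone algebras. In the next two statements the dimension is still arbitrary, and we assume the Bisognano-Wichmann property for $W$ and $V_+$. For $O=(a,a')\times(b,b')$ let
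\[
O^{(2)}\equiv(a,2a'-a)\times(b,2b'-b)
\]
be the double cone with the same past tip and twice the size.

\begin{lemma}\label{double}
$\A(O)\subset\B(O^{(2)})$ for every double cone $O$ with tips in $\Pi$.
\end{lemma}
\begin{proof}
By covariance under $T_i$ and $D_i$ we may take $O=(0,1)\times(0,1)$. Then
\[
\A(O)\subset N_1(0,1)\cap N_2(0,1)=K_1(1)\cdot\A(V_+)\,\cap\,K_2(1)\cdot\A(V_+)\ .
\]
By Proposition \ref{commute} and Lemma \ref{convex}, the right hand side is contained in $K_1(\frac12)K_2(\frac12)\cdot\A(V_+)$. This algebra is $\B((0,2)\times(0,2))$.
\end{proof}

\begin{proposition}\label{past}
The following are equivalent:
\begin{itemize}\itemsep0mm
\item[$(i)$] the Bisognano-Wichmann property holds for $V_-$;
\item[$(ii)$] $\A(V_-)=J_W\A(V_+)J_W$;
\item[$(iii)$] $\A(O)\subset\B(O)$ for every double cone $O$ with tips in $\Pi$.
\end{itemize}
If they hold, then $\B(O)=\hat\A(O)$ for all such $O$.
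\end{proposition}
\begin{proof}
Put $B_-\equiv\B(\RR_-\times\RR_-)=J_W\A(V_+)J_W$. Its modular group is $D_1(-s)D_2(-s)$.

We first show that $B_-\subset\A(V_-)$ in any case. Let $C$ be the algebra generated by the $\A(O_R)$, $R>0$, where $O_R=(-2R,-R)\times(-2R,-R)$. Both $O_R$ and $O_R^{(2)}$ lie in $V_-$, so $C\subset\A(V_-)\cap B_-$ by Lemma \ref{double}. Moreover $C$ is dilation invariant and $\Omega$ is cyclic for it. By Lemma \ref{tak}, $C=B_-$.

$(i)\Leftrightarrow(ii)$: If $(i)$ holds, Lemma \ref{tak} applied to $B_-\subset\A(V_-)$ gives equality. The converse is clear from the form of the modular group of $B_-$.

$(ii)\Rightarrow(iii)$: By Theorem \ref{conf}, $\B$ and $\A$ then agree on all four quadrants. So $\B(O)=\hat\A(O)\supset\A(O)$ by Theorem \ref{conf}$(c)$.

$(iii)\Rightarrow(ii)$: Every double cone in $V_-$ is contained in one of the form $(-R,0)\times(-R,0)$. Hence $\A(V_-)\subset B_-$.
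\end{proof}

We can now state the main result. We say that a conformal net $\tilde\B$ on $\H$, with vacuum $\Omega$, \emph{extends} $\A$ if its representation extends $U$ and $\A(O)\subset\tilde\B(O)$ for all double cones $O$.

\begin{theorem}\label{main}
Let $\A$ be a scale covariant net on $\RR^{1+1}$. The following are equivalent:
\begin{itemize}\itemsep0mm
\item[$(i)$] $\A$ has the Bisognano-Wichmann property for $W$, $V_+$ and $V_-$;
\item[$(ii)$] there is a conformal net that extends $\A$.
\end{itemize}
In this case $O\mapsto\hat\A(O)$ is the restriction to $\RR^{1+1}$ of a conformal net extending $\A$. Every conformal net $\tilde\B$ extending $\A$ has the same wedge and light cone algebras as $\A$, and satisfies $\tilde\B(O)\subset\hat\A(O)$.
\end{theorem}
\begin{proof}
If $(i)$ holds, then by Theorem \ref{conf} and Proposition \ref{past} the net $\B$ extends $\A$, and $\B(O)=\hat\A(O)$.

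Conversely, let $\tilde\B$ extend $\A$ and let $Q$ be one of the four quadrants. By \cite{BGL}, the modular group of $\tilde\B(Q)$ is the group of boosts or dilations specified in Section \ref{sec:nets}. It leaves $\A(Q)\subset\tilde\B(Q)$ invariant, so $\A(Q)=\tilde\B(Q)$ by Lemma \ref{tak}. This proves $(i)$, and isotony gives $\tilde\B(O)\subset\hat\A(O)$.
\end{proof}

Recall that $\A$ is \emph{Haag dual} if $\A(O)=\A(O')'$, with $O'$ the spacelike complement of $O$ in $\RR^{1+1}$.

\begin{corollary}\label{cor}
Let $\A$ be a scale covariant net on $\RR^{1+1}$ with the Bisognano-Wichmann property for $W$ and $V_+$.
\begin{itemize}\itemsep0mm
\item[$(a)$] If $\A$ is additive, it is extended by a conformal net.
\item[$(b)$] If $\A$ is Haag dual, it is itself the restriction of a conformal net.
\end{itemize}
\end{corollary}
\begin{proof}
$(a)$ A double cone $O$ is the union of the double cones $O_i$ with $O_i^{(2)}\subset O$. By additivity and Lemma \ref{double}, $\A(O)\subset\B(O)$.

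$(b)$ By Haag duality and wedge duality, $\A(O)=\A(W+(a',b))\cap\A(W'+(a,b'))$ for $O=(a,a')\times(b,b')$. So $\A(O)=\hat\A(O)$. The same formula and \eqref{J} give $J_W\A(O)J_W=\A(-O)$. Thus condition $(ii)$ of Proposition \ref{past} holds, and $\B(O)=\hat\A(O)=\A(O)$.
\end{proof}

\section{A counter-example}\label{sec:ce}

We show here that a net satisfying the conditions of Theorem \ref{main} need not be conformal itself. The two special conformal groups defined by its own half-band algebras will fail to commute.

We use standard subspaces, their tensor products and their second quantization as in \cite[Sects.\ 2 and 9]{LMR}, and keep the notation $\delta$ for their modular groups. Let $I\mapsto H(I)$ be the one-particle net of the $U(1)$-current on the line, and $L(I)\subset H(I)$ the subnet given by the derivative of the current. The following facts are known \cite{Y,GLW}.
\begin{itemize}\itemsep0mm
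\item Both nets are local, standard, and translation and dilation covariant with positive energy.
\item $L(I)\neq H(I)$ for bounded $I$.
\item Both nets generate the same subspaces $H(\RR_\pm)$, whose modular groups are the dilations.
\end{itemize}
Choose unit vectors $e_1,e_2\in\RR^2\subset\CC^2$ that are neither parallel nor orthogonal. The orthogonal projections $Q_1,Q_2$ onto them do not commute. Define
\[
F(I\times J)\equiv\overline{L(I)\otimes H(J)\otimes\RR e_1+H(I)\otimes L(J)\otimes\RR e_2}\ ,
\]
and let $\A(O)$ be the second quantization algebra of $F(O)$ on the symmetric Fock space. The groups $T_1,D_1$ act on the first tensor factor and $T_2,D_2$ on the second.

\begin{proposition}
$\A$ is a scale covariant net on $\RR^{1+1}$ with the Bisognano-Wichmann property for $W$, $V_+$ and $V_-$. It is not the restriction of a conformal net with vacuum $\Omega$.
\end{proposition}
\begin{proof}
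Isotony and covariance are clear. We have
\[
L(I)\otimes L(J)\otimes\RR^2\subset F(I\times J)\subset H(I)\otimes H(J)\otimes\RR^2\ .
\]
The first inclusion gives cyclicity. The second gives locality, since the symplectic complement of a tensor product is the tensor product of the complements. The subspace of a quadrant is $H(\RR_\pm)\otimes H(\RR_\pm)\otimes\RR^2$, with independent signs, and \eqref{BW} follows.

For the half-band $(0,1)\times\RR_+$ we find the orthogonal sum
\[
\big(L(0,1)\otimes H(\RR_+)\otimes(1-Q_2)\RR^2\big)\oplus\big(H(0,1)\otimes H(\RR_+)\otimes Q_2\RR^2\big)\ .
\]
For $\RR_+\times(0,1)$ we find the same expression with the first two tensor factors exchanged and $Q_1$ in place of $Q_2$. Put
\[
c(s)\equiv\delta_{L(0,1)}(s)\delta_{H(\RR_+)}(-s)\ ,\qquad x(s)\equiv\delta_{H(0,1)}(s)\delta_{H(\RR_+)}(-s)-c(s)\ .
\]
Then $x(s)\neq0$ for some $s$. Otherwise $L(0,1)$ would be a cyclic subspace of $H(0,1)$ invariant under the modular group of the latter, and the two would coincide.

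The products $\delta_F(s)\delta_{F(V_+)}(-s)$, with $F$ the subspace of either half-band, are
\[
C_1=c(s)\otimes1\otimes1+x(s)\otimes1\otimes Q_2\ ,\qquad C_2=1\otimes c(s)\otimes1+1\otimes x(s)\otimes Q_1\ .
\]
Therefore
\[
[C_1,C_2]=x(s)\otimes x(s)\otimes[Q_2,Q_1]\neq0\ .
\]
The corresponding products of modular unitaries for $\A$ are the second quantizations of $C_1$ and $C_2$, so they do not commute. In a conformal net they would represent $(k(1-e^{-s}),1)$ and $(1,k(1-e^{-s}))$ by \cite{BGL}, and these commute.
\end{proof}

\section{Extensions to spacetime dimension $d\geq3$}

Let now $d\geq3$, and assume the Bisognano-Wichmann property for $W$, $V_+$ and $V_-$. By Lorentz covariance, Theorem \ref{conf} and Proposition \ref{past} apply to every timelike plane $\Sigma$ through the origin. So, with no further assumption, the translations and boosts of $\Sigma$ and the dilations extend to a positive energy representation $\hat U_\Sigma$ of the conformal group of $\Sigma$. It acts covariantly on the algebras \eqref{hull} formed with respect to $\Sigma$.

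These algebras may depend on $\Sigma$, because the two wedges do. If they reduce to the given local algebras, the representations $\hat U_\Sigma$ fit together.

\begin{theorem}\label{higher}
Let $\A$ be a scale covariant net on $\RR^d$, $d\geq3$, with the Bisognano-Wichmann property for $W$, $V_+$ and $V_-$. Suppose that $\hat\A(O)=\A(O)$ for all double cones with tips in $\Pi$. Then $U$ extends to a unitary representation $\hat U$ of the universal cover of ${\rm SO}_0(2,d)$ that fixes $\Omega$. For every double cone $O$, and all $g$ in a neighbourhood of the identity depending on $O$,
\[
\hat U(g)\cdot\A(O)=\A(gO)\ .
\]
\end{theorem}
\begin{proof}
For $a,b\in\RR^d$ let $t(a)$ be the translation by $a$, with $T(a)\equiv U(t(a))$, and let
\[
k(b):x\longmapsto\frac{x+x^2b}{1+2b\cdot x+b^2x^2}\ .
\]
We write $\ell$ for a product of a dilation and a Lorentz transformation. For $b\in V_+$, $k(b)V_+$ is the double cone $O_b$ with tips $0$ and $b/b^2$. If $b\in\Pi$ has coordinates $(b_u,b_v)$, then $k(b)$ acts on $\Pi$ as $(k(b_v),k(b_u))\in G\times G$.

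Let $b\in V_+$. Since $\A(O_b)\subset\A(V_+)$ is half-sided of sign $-1$, it has an associated group; let $K(b)$ be its value at $1$. If $\Sigma$ is any timelike plane containing $b$, then $\kappa\mapsto\hat U_\Sigma(k(\kappa b))$ is a compression of $\A(V_+)$ of sign $-1$. By Proposition \ref{past} and our hypothesis, its value at $1$ maps $\A(V_+)$ onto $\A(O_b)$. By uniqueness of the associated group,
\begin{equation}\label{indep}
K(b)=\hat U_\Sigma(k(b))\ .
\end{equation}
Any two vectors of $V_+$ lie in a common timelike plane, so $K(b)K(b')=K(b+b')$ for $b,b'\in V_+$. Hence $K$ extends to a strongly continuous representation of $\RR^d$, and \eqref{indep} holds for all $b\in\Sigma$. By uniqueness again, $U(\ell)K(b)U(\ell)^*=K(b')$ whenever $\ell k(b)\ell^{-1}=k(b')$.

Near the identity, each conformal transformation is uniquely of the form $g=k(b)\,\ell\,t(a)$. Put $\Phi(g)\equiv K(b)U(\ell)T(a)$. We then have
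\[
\Phi(k(b')g)=K(b')\Phi(g)\ ,\qquad\Phi(\ell'g)=U(\ell')\Phi(g)
\]
for $b'$ small and $\ell'$ close to the identity.

If $a'$ is small and timelike and $b$ is small, then $a'$ and $b$ lie in a common timelike plane $\Sigma$. The factorization of $t(a')k(b)$ takes place in the conformal group of $\Sigma$. So \eqref{indep} gives $\Phi(t(a')k(b))=T(a')K(b)$, whence $\Phi(t(a')g)=T(a')\Phi(g)$. Every small vector is a sum of two small timelike vectors, so the last identity holds for all small $a'$.

Thus $\Phi$ is a strongly continuous local homomorphism. It extends to a representation $\hat U$ of the universal cover, which agrees with $K$ and $U$ on the corresponding subgroups.

Finally, every double cone has the form $O=t(x)O_c$ with $c\in V_+$, and $\A(O)=T(x)K(c)\cdot\A(V_+)$. The elements $t(x)k(c)\ell$ form an open subset of the group. So, for $g$ close to the identity, $g\,t(x)k(c)=t(x')k(c')\ell$ with $c'\in V_+$. As $\ell$ preserves $V_+$,
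\[
\hat U(g)\cdot\A(O)=T(x')K(c')\cdot\A(V_+)=\A(t(x')O_{c'})=\A(gO)\ .\qedhere
\]
\end{proof}

\noindent
The hypothesis holds, for instance, if the algebra of each double cone is the intersection of the algebras of the two light cones that define it.

\section{Final comments}

\subsection{Dilations need not be assumed}
Sections \ref{sec:mob} and \ref{sec:comm}, Lemma \ref{double} and Corollary \ref{cor} use the dilations only through their action on light cone and wedge algebras. Suppose then that $\A$ is merely Poincar\'e covariant, with the Bisognano-Wichmann property for $W$, and that $\Omega$ is separating for $\A(V_+)$. As in \cite{LMR}, the group $\delta_{\A(V_+)}$ commutes with the Lorentz transformations and rescales the translations, so it can serve as the definition of the dilations.

If this group leaves $\A(W)$ invariant, the proofs go through unchanged. In Lemma \ref{double} one applies $T_i$ and $D_i$ to the intersection $N_1(0,1)\cap N_2(0,1)$ rather than to $\A(O)$. In particular, an additive net on $\RR^{1+1}$ with these properties is a subnet of a conformal net.

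\subsection{Twisted timelike duality}
For massless one-particle nets, \cite{LMR} relates $V_+$ and $V_-$ by a duality that is twisted by a phase. Proposition \ref{past}$(ii)$ gives a version for nets of algebras in any dimension. Under the equivalent conditions stated there,
\[
\A(V_+)'=Z\cdot\A(V_-)\ ,\qquad Z\equiv J_{\A(V_+)}J_W\ .
\]
Since $\A(W)=U_1(\rho(-\pi))\cdot\A(V_+)$ and $J_{\A(V_+)}$ inverts the rotations, $Z=U_1(\rho(2\pi))$. The twist thus represents a central element of the conformal group of the plane.

\section{Outlook}

In two dimensions, Theorem \ref{main} identifies the obstruction to conformal symmetry completely: it is the failure of the Bisognano-Wichmann property for a wedge or a light cone. The conclusion is M\"obius covariance in each light ray variable. Covariance under diffeomorphisms cannot be expected in this generality, since the theorem also covers theories without a stress-energy tensor.

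For $d\geq3$ our result falls short of a characterization. Some hypothesis beyond scale covariance is to be expected, in view of the free Maxwell field in dimensions other than four \cite{ENR}. We do not claim that the condition $\hat\A=\A$ of Theorem \ref{higher} is necessary, and we have not verified it in any model with $d\geq3$. What is available without it is the family of representations $\hat U_\Sigma$. It would be interesting to find conditions, special to four dimensions, that force a single conformal group to emerge from this family.

\end{document}
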